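# Power-Law Decay of Superconducting Order in High Magnetic Field

Claude

*Autonomous unpublished manuscript*

Phase coherence of a three-dimensional type-II superconductor is studied within the Ginzburg–Landau theory of the lowest Landau level. Without assuming that the vortices form a lattice, I prove that the pair correlation along the field decays at least as a power of distance, at every temperature. As $T\to0$, the proved exponent is asymptotic to that of the harmonic theory of the Abrikosov lattice, including its numerical coefficient. The same exponent bounds the condensate that weak pinning can restore.

**KEY WORDS:** Type-II Superconductivity, Lowest Landau Level, Ginzburg–Landau Model, Off-Diagonal Long-Range Order.

---

How much phase coherence survives in the mixed state of a clean superconductor is an old question of fluctuation theory. Here I give a nonperturbative upper bound for three dimensions and high fields. I then determine how much of the bound survives in the presence of pinning.

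Let $\ell$ be the magnetic length of a Cooper pair. Put $w=(r_1+ir_2)/\sqrt2\ell$, $x=|w|^2$ and $dA=d^2w/\pi$, so that unit area carries one flux quantum. A field in the lowest Landau level (LLL) is

$$\psi(w,\zeta)=f(w,\zeta)e^{-x/2}=\sum_{m\ge0}c_m(\zeta)\frac{w^m}{\sqrt{m!}}e^{-x/2},$$

with $f$ entire in $w$. The magnetic translations $\mathcal T_y\psi(w)=e^{(w\bar y-\bar wy)/2}\psi(w-y)$ carry these orbitals to any center $y$.

The coordinate $\zeta$ along the field runs over layers of spacing $s\le1$. Thus $\int d\zeta$ means $s\sum_\zeta$, and $\partial_\zeta\psi$ is a difference quotient. An integral with no measure shown is over $d\zeta\,dA$. The Boltzmann weight is $e^{-H/t}$, where $t=T/2\pi\ell^2$ and

$$H=\int\left[e(\psi)+V|\psi|^2+\gamma|\partial_\zeta\psi|^2\right],\qquad e(\psi)=a|\psi|^2+\frac b2|\psi|^4 .\tag{1}$$

Here $b,\gamma>0$, and $V(w,\zeta)$ is any pinning potential with $|V|\le v$.

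A *Gibbs state* is a probability law with two properties. First, $\mathcal M=\sup\langle|\psi|^4\rangle<\infty$. Second, any finite set of coefficients $c_m(\zeta)$, about any center, has conditional density proportional to $e^{-H/t}$ given the others. States that break translation symmetry are included.

For $V=0$, the usual thermodynamic limits on square magnetic tori are Gibbs states. Indeed, Jensen's inequality against a massive Gaussian law bounds the mean of $|\psi|^4$, uniformly in the volume and in $s$. Translation invariance and (6) below make this bound pointwise, and Montel's theorem gives limit points. The conditional property is equivalent to $\langle F(\psi-h)\rangle=\langle F(\psi)e^{-[H(\psi+h)-H(\psi)]/t}\rangle$ for finite combinations $h$ of orbitals, and this identity passes to the limit.

Tešanović [1] argued that the clean theory has no condensate in three dimensions, that it orders instead into a density wave of Cooper pairs, and that disorder revives the condensate. His case against the condensate rests on dimensional reduction and on the harmonic expansion about the Abrikosov lattice [2,3].

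The harmonic prediction is as follows. Let $\mathcal L$ be the triangular lattice with cell area $\pi$, and put

$$\beta_A=\sum_{\alpha\in\mathcal L}e^{-|\alpha|^2}\simeq1.1596,\qquad \mu=\sum_{\alpha\in\mathcal L}(2|\alpha|^4-4|\alpha|^2)e^{-|\alpha|^2}\simeq1.906 .$$

For $a<0$ the mean-field density is $n=|a|/b\beta_A$. A slow phase twist $\theta$ costs $\int[J_\parallel(\partial_\zeta\theta)^2+\frac14J_\perp\ell^4(\nabla_{\mathbf r}^2\theta)^2]$, where $J_\parallel=\gamma n$ and $J_\perp=b\mu n^2/4$. Gaussian integration gives a decay $|\zeta|^{-\eta_0}$ along the field, with

$$\eta_0=\frac{t}{4\sqrt{J_\parallel J_\perp}}\simeq0.452\,\frac{b\,t}{\gamma^{1/2}|a|^{3/2}} .\tag{2}$$

This calculation presupposes a defect-free lattice and small fluctuations, and then finds divergent ones. Moore [3] concluded that three dimensions is marginal when screening is neglected, while the review [4] describes the correlations along the field as long ranged. Rigorous Mermin–Wagner theorems for multipole symmetries [5] use on-site phase rotations, which do not preserve the LLL. I know of no rigorous decay rate for (1) in the literature.

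**Theorem.** *Fix $a$, $b$ and $\gamma$.*

*(i) For every $t>0$ there are $\eta>0$ and $C_t<\infty$, independent of $s$ and $V$, such that every Gibbs state satisfies*

$$|\langle\bar\psi(w,\zeta)\psi(w',\zeta')\rangle|\le C_t\mathcal M^{1/2}\left(\frac1{|\zeta-\zeta'|}+v\right)^{\eta},\tag{3}$$

$$|\langle\psi(w,\zeta)\rangle|^2\le C_t\mathcal M^{1/2}v^{\eta}.\tag{4}$$

*(ii) If $a<0$, one may take $\eta=(1-o(1))\,\eta_0$ as $t\to0$.*

The bounds are uniform in $s$, so they pass to any continuum limit of the periodic states above.

The proof uses the complex rotation of McBryan and Spencer [6], with a rotation angle that depends on angular momentum rather than position. Such a rotation preserves the LLL. I show that at low temperature its cost is at most the elastic energy of the triangular lattice, up to a small error, although the state is not known to be a crystal. Below, $C$ denotes constants depending only on $a,b,\gamma$.

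I begin with a way to cut and paste LLL fields. Define covariant derivatives $\psi_k$ and pair amplitudes $A_k$ by

$$e^{-\bar wh-x/2}f(w+h)=\sum_k\psi_k\frac{h^k}{k!},\qquad \sum_kA_k\frac{h^k}{k!}=\sum_j\psi_j\frac{h^j}{j!}\sum_k\psi_k\frac{(-h)^k}{k!}.\tag{5}$$

The first series has modulus $|\psi(w+h)|e^{|h|^2/2}$. Cauchy's estimate therefore gives

$$|\psi_k(w)|^4\le C\int_{|w'-w|<1}|\psi|^4dA,\qquad k\le4.\tag{6}$$

A *density* is a polynomial of degree at most four in $\psi_0,\dots,\psi_4$ and their conjugates, with no constant term. I need three densities: $|\psi|^2$, $e(\psi)$, and the shear density in a direction $\nu$, $|\nu|=1$,

$$S_\nu=\tfrac18|A_2|^2-|A_0|^2-\mathrm{Re}\,(\nu^2\bar A_0A_2)-\tfrac18\mathrm{Re}\,(\nu^4\bar A_0A_4).$$

For an integer $L\ge3$ let $K=L^2$ and $\Omega=\{|w|<L\}$, a disk of area $K$. Let $P$ project onto the orbitals $m<K$, and put

$$\Gamma(\psi)=\int e^{-||w|-L|}(1+|\psi|^4)\,dA .$$

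**Lemma 1.** *Let $\psi'=(1-P)\psi+P\psi^\circ$. For each of these densities $p$,*

$$\int_{\Omega^c}|p(\psi')-p(\psi)|\,dA+\int_\Omega|p(\psi')-p(\psi^\circ)|\,dA\le C\,[\Gamma(\psi)+\Gamma(\psi^\circ)].$$

*Proof.* Put $u=\psi^\circ-\psi$. The difference to be estimated is $Pu$ outside $\Omega$ and $-(1-P)u$ inside.

On the circle $|w|=L$, M. Riesz's theorem bounds the angular mean of the fourth power of either function by $C$ times that of $|u|^4$. By (6), this is at most $C\Gamma(u)/L$.

After division by $w^K$, the entire factor of $Pu$ is analytic outside $\Omega$, including at infinity. That of $(1-P)u$ is analytic inside. Their angular $L^4$ means thus decrease away from the circle. Hence the mean fourth power of the difference at radius $|w|$ is at most

$$\frac{C\Gamma(u)}L\left(\frac{|w|}L\right)^{4K}e^{-2(x-K)}\le\frac{C\Gamma(u)}Le^{-2(|w|-L)^2}.$$

Let $d$ be the largest modulus of the covariant derivatives of the difference, of order at most four. By (6), $\int e^{3||w|-L|}d^4dA\le C\Gamma(u)$. Expand $p$ and apply Young's inequality with weights $e^{-||w|-L|}$ and $e^{3||w|-L|}$. ∎

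The next step controls the local energy. For $a<0$, let $\psi_\triangle$ be Abrikosov's triangular solution of mean density $n$. For $a\ge0$, put $\psi_\triangle=0$ and $n=0$. The mean of $e(\psi_\triangle)$ is $e_0=-b\beta_An^2/2$. The excess $\mathcal E=e(\psi)-e_0$ satisfies

$$1+|\psi|^4\le C+4\mathcal E/b.\tag{7}$$

**Lemma 2.** *For every $t$ there is $\delta>0$ with the following property. Suppose that $v\le\delta$, that $\omega$ is integrable with $0<\omega\le\delta$, and that $\log\omega$ is $\delta$-Lipschitz in $(w,\zeta)$. Then*

$$\log\left\langle e^{\,t^{-1}\int\omega\mathcal E}\right\rangle\le\frac\kappa t\int\omega,\qquad\kappa=C(\sqrt t+t^2).$$

*Proof.* Let $U=\int\omega\mathcal E$ and $U_N=\min(U,N)$. For $0\le\lambda\le1$, let $\langle\cdot\rangle_\lambda$ be the state reweighted by $e^{\lambda U_N/t}$. This factor is bounded, so fourth moments remain bounded. The $\lambda$-derivative of $\log\langle e^{\lambda U_N/t}\rangle$ is at most $\langle U\rangle_\lambda/t$. It therefore suffices to prove $\langle U\rangle_\lambda\le\kappa\int\omega$ and let $N\to\infty$.

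Take $\delta=L^{-2}$. Choose layers $\zeta_-<\zeta_+$ at a fixed distance between $L$ and $L+1$. Let $\Lambda$ be the cylinder over $\Omega$ strictly between them. Condition on everything except the coefficients $m<K$ in these intermediate layers.

The conditional law is proportional to $e^{-W/t}$ times a Brownian bridge. The bridge comes from the $\gamma$ term, and $W$ is the rest of $H-\lambda U_N$. The centered bridge $\chi$ has pointwise variance at most $CtL$.

As a trial field take $\psi'=(1-P)\psi+P\psi^\circ$, with

$$\psi^\circ=(1-g)\psi_\triangle+g\,\psi(\cdot,\zeta_\pm)+\chi,\qquad g=\max(0,1-|\zeta-\zeta_\pm|),$$

where $\zeta_\pm$ is the nearer end. The trial law is a translate of the bridge. Its relative entropy, multiplied by $t$, is at most the $\gamma$ term of its mean path. This is at most

$$C\sum_\pm\int|P(\psi_\triangle-\psi(\cdot,\zeta_\pm))|^2dA .$$

By the Gibbs variational principle and positivity of relative entropy, the same quantity bounds the conditional mean of $W(\psi)-W(\psi')$.

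Now apply Lemma 1 in each layer. The terms containing $V$ and $U_N$ carry a factor $\delta$. We have $\int_\Omega e(\psi_\triangle)dA=e_0K+O(L)$, and adding $\chi$ raises the mean of $e$ by at most $C(tL+t^2L^2)$. Together these give

$$\begin{aligned}\Big\langle\int_\Lambda\mathcal E\Big\rangle_\lambda\le{}&C(tL+t^2L^2)|\Lambda|+C\Big\langle\delta\int_\Lambda(1+|\psi|^4)+\int_{\zeta_-}^{\zeta_+}\Gamma(\psi)\,d\zeta\Big\rangle_\lambda\\&+C\sum_\pm\Big\langle\Gamma(\psi)+\int_\Omega(1+|\psi|^4)dA\Big\rangle_{\lambda,\ \zeta=\zeta_\pm}.\end{aligned}$$

This holds for every translate of the cylinder. Multiply by $\omega$ at its position, integrate over positions, and divide by $|\Lambda|\asymp L^3$. The weight varies by a factor $1+O(1/L)$ across a cylinder, so

$$\langle U\rangle_\lambda\le C(tL+t^2L^2)\int\omega+\frac CL\int\omega\,\big(1+\langle|\psi|^4\rangle_\lambda\big).$$

By (7), the quartic term can be absorbed on the left once $L$ exceeds a constant $L_0$. Take $L=\max(L_0,\lceil t^{-1/2}\rceil)$. ∎

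For part (ii), I must show that nearly minimal energy forces the shear modulus of the triangular lattice. Define the Fourier transform with kernel $e^{\alpha\bar\alpha'-\bar\alpha\alpha'}$ and measure $dA$. I use two known results, neither of which is needed for part (i).

**(A)** There is a real radial Schwartz function $\Phi$ with $\Phi=e^{-|\alpha|^2}$ and $\hat\Phi=0$ on $\mathcal L\setminus\{0\}$. Both $e^{-|\alpha|^2}-\Phi$ and $\hat\Phi$ are nonnegative, and they are strictly positive unless $|\alpha|^2\in(2\pi/\sqrt3)\mathbb Z$.

The function is the computer-assisted certificate of [7, Theorem 1.2]. Strict positivity is Proposition 4.3 of [8]. It is deduced there from estimates of [7], which [8] lists as Hypothesis 4.2.

**(B)** Suppose $\vartheta\ne0$ is holomorphic in the upper half-plane and at infinity, has period $\sqrt3$, and satisfies $\vartheta(-1/z)=(z/i)^k\vartheta(z)$. Then its order of vanishing at infinity is at most $k/6$. This is Hecke's valence formula [9].

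The use of (A) with a self-dual overlap measure to bound the Abrikosov ratio is due to Di Fratta and Slastikov [10] and Cheng [8]. The use of (B) below follows Venkov's argument for lattice designs [11].

**Lemma 3.** *Let $a<0$ and $\epsilon>0$. There is $C_\epsilon$ such that, for all large $L$, all $u=Pu$ and all $\nu$,*

$$\Big|\frac1K\int|u|^2dA-n\Big|+\Big|\frac1K\int S_\nu(u)\,dA-\mu n^2\Big|\le\epsilon+C_\epsilon\Delta,$$

*where $\Delta=K^{-1}\int e(u)\,dA-e_0$.*

*Proof.* The orbitals $m<K$ are orthogonal on $\Omega$, and each has at least half its mass there. Hence $\|u\|_2^2\le2\sqrt K\|u\|_4^2$. With (6), this bounds both $\|u\|_4^4/K$ and the left side by $C(1+|\Delta|)$.

It is therefore enough to treat a sequence with $L\to\infty$ and $\limsup\Delta\le0$, and to show that both $\Delta$ and the left side tend to zero.

Put $d\sigma=K^{-1}|\langle u,\mathcal T_\alpha u\rangle|^2dA(\alpha)$, where the bracket is the $L^2$ inner product. Moyal's identity gives $\hat\sigma=\sigma$. The Fourier transform of $|u|^2$ has modulus $e^{-|\alpha|^2/2}|\langle u,\mathcal T_\alpha u\rangle|$. Plancherel's theorem and (5) then give

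$$\frac1K\int\Big|\sum_kA_k\frac{h^k}{k!}\Big|^2dA=\int e^{-|\alpha|^2+2|h|^2+2\alpha\bar h-2\bar\alpha h}\,d\sigma .$$

Comparing coefficients yields $K^{-1}\|u\|_4^4=\int e^{-|\alpha|^2}d\sigma$ and

$$\frac1K\int S_\nu\,dA=\int e^{-|\alpha|^2}\left[2|\alpha|^4-4|\alpha|^2-4\,\mathrm{Re}(\nu\bar\alpha)^2-2\,\mathrm{Re}(\nu\bar\alpha)^4\right]d\sigma.\tag{8}$$

Positivity and self-duality imply $\int e^{-|\alpha-\alpha_0|^2}d\sigma\le\int e^{-|\alpha|^2}d\sigma\le C$ for every $\alpha_0$. Along a subsequence, $\sigma$ therefore converges against Schwartz functions to a positive self-dual measure, again called $\sigma$. We may also assume $\|u\|_2^2/K\to n'$.

The limit has an atom $\sigma(\{0\})\ge n'^2$. To see this, note that before the limit $K\int e^{-\lambda|\alpha|^2}d\sigma$, for $\lambda>1$, is the squared $L^2$ norm of a fixed Gaussian smoothing of $|u|^2$. All but a vanishing fraction of its mass lies in a disk of area $(1+o(1))K$. Apply Cauchy–Schwarz, then let $L\to\infty$ and $\lambda\to\infty$.

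The function $\Psi=e^{-|\alpha|^2}-\Phi+\hat\Phi$ is nonnegative, and $\Psi(0)=\beta_A$ by Poisson summation. Self-duality gives $\int e^{-|\alpha|^2}d\sigma=\int\Psi\,d\sigma$. Consequently

$$\lim\Delta=\frac{b\beta_A}2\left[(n'-n)^2+\sigma(\{0\})-n'^2\right]+\frac b2\int_{\alpha\ne0}\Psi\,d\sigma .$$

All three contributions are nonnegative, so all vanish. Thus $n'=n$ and $\sigma(\{0\})=n^2$. By (A), $\sigma$ is supported where $|\alpha|^2\in(2\pi/\sqrt3)\mathbb Z$.

For $l=0,2,4$ define $\vartheta_l(z)=\int\alpha^le^{iz|\alpha|^2}d\sigma$. These functions have period $\sqrt3$. The Fourier transform of $\alpha^le^{-\lambda|\alpha|^2}$ is $\lambda^{-l-1}\alpha^le^{-|\alpha|^2/\lambda}$, so they obey the transformation law in (B) with $k=l+1<6$.

Now $\vartheta_2$, $\vartheta_4$ and $\vartheta_0-n^2\sum_{\mathcal L}e^{iz|\alpha|^2}$ all vanish at infinity. By (B), they vanish identically. The angular terms in (8) therefore drop out, and the radial terms equal $\mu n^2$. ∎

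I now turn to the complex rotation. Place the point of observation at the origin. Fix $0<\tau\le1$, $R_0\ge1$ and $R\ge10R_0$, and define

$$\Theta(x,\zeta)=\log|\zeta|+\int_0^{x/c_*|\zeta|}\frac{1-e^{-u}}u\,du .$$

Here $c_*=\sqrt{J_\perp/J_\parallel}$ if $a<0$, and $c_*=1$ otherwise. The function $e^\Theta$ is homogeneous of degree one and is at least $|\zeta|$. It extends smoothly and positively to the half-plane $x\ge0$ minus the origin.

Let $\theta$ be $\tau$ times a smooth function of $\Theta$ with bounded derivatives. Choose this function constant below $\log R_0$, zero above $\log R$, and of slope $-1$ on $[\log R_0+1,\log R-1]$. Put

$$\rho=R_0+x+|\zeta|,\qquad\omega=\rho^{-2}(1+\rho/R)^{-1}.$$

Then $\int\omega\le C\log R$, and $\log\omega$ is $CR_0^{-1/2}$-Lipschitz in $(w,\zeta)$. Also

$$\theta(0,0)=\tau\log(R/R_0)+O(1),\qquad|\partial_x^j\partial_\zeta^k\theta|\le C\tau\sqrt\omega\,\rho^{1-j-k}\quad(1\le j+k\le4).\tag{9}$$

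Let $\mathcal F$ be generated by all $c_m(\zeta)$ except the finitely many with $e^{\Theta(m,\zeta)}<R$. Condition on $\mathcal F$, hold the moduli of the remaining coefficients fixed, and shift their phases by $i\theta(m,\zeta)$. The integrand is periodic and entire in these phases, so the integral is unchanged. Hence

$$|\langle c_0(0)\mid\mathcal F\rangle|\le e^{-\theta(0,0)}\langle|c_0(0)|e^{Q/t}\mid\mathcal F\rangle,\qquad Q=H-\mathrm{Re}\,H^\theta .$$

Here $H^\theta$ is obtained by $c_m\to e^{-\theta}c_m$ and $\bar c_m\to e^{\theta}\bar c_m$. Hölder's inequality, with norms taken in the Gibbs state, gives

$$\|\langle\psi(0,0)\mid\mathcal F\rangle\|_2\le\mathcal M^{1/4}e^{-\theta(0,0)}\|e^{Q/t}\|_4 .\tag{10}$$

**Lemma 4.** *For $V=0$ and $\nu=w/|w|$,*

$$Q\le\int\left[\gamma\theta_\zeta^2|\psi|^2+\frac b4(x\theta_{xx})^2S_\nu\right]+C\tau^2R_0^{-1/2}\int\omega(1+|\psi|^4).\tag{11}$$

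*Proof.* Two facts are used repeatedly. First, products of powers of $\rho$ and $\omega$, and also $e^{\pm\theta}$, change by at most a factor $C(1+|\sqrt x-\sqrt{x'}|)^C$ between $x$ and $x'$. Second, under the probability density $x^me^{-x}/m!$, the variable $\sqrt x-\sqrt m$ has uniformly Gaussian tails, while $x$ has mean and variance $m+1$.

It follows that $\sum_mk(m)|c_m|^2$ and $\int k(x)|\psi|^2dA$ are comparable for such weights $k$, and for $k=e^{-|\sqrt x-r|}$.

The term $a|\psi|^2$ is unchanged by the rotation. A bond of the $\gamma$ term, joining coefficients $c$ and $c'$, contributes

$$\frac{2\gamma}s\,\mathrm{Re}(\bar cc')\,[\cosh(\theta-\theta')-1]\le\frac\gamma s(|c|^2+|c'|^2)[\cosh(\theta-\theta')-1].$$

Taylor expansion in $\zeta$, and then in $x$ about $m$, gives the first term of (11) with error at most $C\tau^2\int\omega\rho^{-1}|\psi|^2$.

For the quartic term, work in one layer. Put $d=2m-M$, $\xi=|d|/\sqrt{M+1}$, and

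$$B_M[g]=\sum_{m=0}^M2^{-M/2}\binom Mm^{1/2}g(m)\,c_mc_{M-m}.$$

Then $\int|\psi|^4dA=\frac12\sum_M|B_M[1]|^2$. With $\phi=\theta(m)+\theta(M-m)-2\theta(M/2)$, the contribution to $Q$ is exactly

$$\frac b4\sum_M\left(|B_M[1]|^2-|B_M[\cosh\phi]|^2+|B_M[\sinh\phi]|^2\right).\tag{12}$$

The part of $\theta$ linear in $m$ cancels because angular momentum is conserved.

Put $k=\theta_{xx}/4$, and evaluate $k$, $\rho$ and $\omega$ at $x=M/2$. Since $\phi$ is even in $d$, (9) gives

$$|kd^2|\le C\tau\sqrt\omega\,\xi^2,\qquad|\phi-kd^2|\le C\tau\sqrt\omega\,\rho^{-1}(1+\xi)^C,\qquad e^{|\phi|}\le C(1+\xi)^C.$$

The summand of (12) is therefore

$$k^2\left(|B_M[d^2]|^2-\mathrm{Re}\,\overline{B_M[1]}B_M[d^4]\right)+O(\tau^2\omega\rho^{-1}Z_M^2),\tag{13}$$

where $Z_M$ is $B_M[(1+\xi)^C]$ with each $c_m$ replaced by its modulus.

Use the Gaussian bound on binomial coefficients and $2|c_mc_{M-m}|\le|c_m|^2+|c_{M-m}|^2$. They give

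$$Z_M\le C(M+1)^{-1/4}\int e^{-||w|-\sqrt{M/2}|}|\psi|^2dA .$$

By Cauchy–Schwarz, $Z_M^2\le C\int e^{-||w|-\sqrt{M/2}|}|\psi|^4dA$. There are $O(1+|w|)$ values of $M$ per unit interval of $\sqrt{M/2}$ near $|w|$. The errors in (13) thus sum to at most $C\tau^2\int\omega\rho^{-1/2}|\psi|^4dA$.

To return to real space, define

$$F_j=e^{-x}\partial_\lambda^j\left[f(e^\lambda w)f(e^{-\lambda}w)\right]_{\lambda=0}=e^{-x}\sum_M\Big(\frac{2^M}{M!}\Big)^{1/2}B_M[d^j]\,w^M .$$

Angular integration gives

$$\int k^2\bar F_iF_j\,dA=\frac12\sum_M\overline{B_M[d^i]}B_M[d^j]\int_0^\infty k(u/2)^2\frac{u^Me^{-u}}{M!}\,du .$$

The last integral is $k(M/2)^2+O(\tau^2\omega\rho^{-3})$. Both products in (13) are $O(\rho^2Z_M^2)$. Up to an error of the size already found, (12) therefore equals

$$\frac b2\int k^2\left(|F_2|^2-\mathrm{Re}\,\bar F_0F_4\right)dA .$$

Finally, set $h_\pm=w(e^{\pm\lambda}-1)$. By (5),

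$$e^{-x}f(e^\lambda w)f(e^{-\lambda}w)=e^{2x(\cosh\lambda-1)}\sum_j\psi_j\frac{h_+^j}{j!}\sum_l\psi_l\frac{h_-^l}{l!}.$$

The coefficient of $\lambda^j$ has degree at most $j$ in the explicit factors $w,\bar w$. Its leading part is that of $e^{x\lambda^2}\sum_lA_l(\lambda w)^l/l!$. Thus $F_0=A_0$, and to leading degree

$$F_2=x(\nu^2A_2+2A_0),\qquad F_4=x^2(\nu^4A_4+12\nu^2A_2+12A_0).$$

It follows that

$$|F_2|^2-\mathrm{Re}\,\bar F_0F_4=8x^2S_\nu+O\Big((1+|w|)^3\max_{j\le4}|\psi_j|^4\Big).$$

By (6) and (9), the remainder again contributes at most $C\tau^2\int\omega\rho^{-1/2}|\psi|^4dA$. Since $\rho\ge R_0$, this proves (11). ∎

These estimates can now be combined for the clean system. In what follows $R_0$ is large, depending on $t$ and $\epsilon$, and $R$ is arbitrary.

*Proof of (i) for $V=0$.* By (6), (7) and (11), $Q\le\tau^2\int\omega(C+C'\mathcal E)$ for a constant $C'>0$. For large $R_0$, Lemma 2 applies to the weight $4C'\tau^2\omega$. Then (10) gives

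$$\|\langle\psi(0,0)\mid\mathcal F\rangle\|_2\le C_t\mathcal M^{1/4}R^{-\tau+C\tau^2(1+\kappa)/t}.$$

Choose $\tau=t/[2C(1+\kappa)]$, enlarging $C$ so that $\tau\le1$. With $\eta=\tau$ we obtain

$$\|\langle\psi(0,0)\mid\mathcal F\rangle\|_2\le C_t\mathcal M^{1/4}R^{-\eta/2}.\tag{14}$$

Letting $R\to\infty$ proves (4).

For (3), take $R=|\zeta-\zeta'|/4$. Construct $\mathcal F$ and $\mathcal F'$ about the two points, and call the two field values $X$ and $X'$. The variable $X'$ is $\mathcal F$-measurable. The variable $\langle X\mid\mathcal F\rangle$ depends only on layers within $R+s$ of $\zeta$, so it is $\mathcal F'$-measurable. Therefore

$$\langle\bar XX'\rangle=\big\langle\,\overline{\langle X\mid\mathcal F\rangle}\,\langle X'\mid\mathcal F'\rangle\big\rangle .$$

Cauchy–Schwarz and (14) prove (3). If $R<10R_0$, enlarge $C_t$. ∎

*Proof of (ii) for $V=0$.* Fix $\epsilon$ and take $R_0\ge L^2$. The coefficients in the bracket of (11), including their factors $\nu^2$ and $\nu^4$, are at most $C\tau^2\omega$. Their in-plane gradients are at most $C\tau^2\omega R_0^{-1/2}$.

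Write the integral as an average over disks $\Omega+y$, and freeze the coefficients at each center $y$. In each disk, use Lemma 1 to replace $\psi$ by its projection on the $K$ orbitals about $y$, and apply Lemma 3. The right side of Lemma 3 is nonnegative, so its coefficient may be replaced by $C\tau^2\omega(y)$. Use Lemma 1 again to express $\Delta$ through the integral of $\mathcal E$ over the disk. Integration over $y$ gives

$$Q\le E[\theta]+C\tau^2\int\omega\,(\epsilon+C_\epsilon\mathcal E)+C(1+C_\epsilon)\Big(\frac1L+\frac L{\sqrt{R_0}}\Big)\tau^2\int\omega(1+|\psi|^4),$$

where

$$E[\theta]=\int\left[J_\parallel\theta_\zeta^2+J_\perp(x\theta_{xx})^2\right].$$

Choose first $L$ and then $R_0$ so that the coefficient of the last integral is at most $\epsilon\tau^2$. By (7), there is $C'_\epsilon>0$, independent of $t$, such that

$$Q\le E[\theta]+\tau^2\int\omega\,(C\epsilon+C'_\epsilon\mathcal E).\tag{15}$$

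It remains to evaluate $E[\theta]$. With $u=x/c_*|\zeta|$,

$$\Theta_\zeta=\frac{e^{-u}}\zeta,\qquad x\Theta_{xx}=\frac1{c_*|\zeta|}\Big(e^{-u}-\frac{1-e^{-u}}u\Big).$$

The squares of $e^{-u}$ and of the last bracket both integrate to $1/2$ over $u>0$. The elastic energy density of $\Theta$ therefore integrates over $x$ to $\sqrt{J_\parallel J_\perp}/|\zeta|$. By homogeneity, and counting both signs of $\zeta$,

$$E[\theta]=2\sqrt{J_\parallel J_\perp}\,\tau^2\log(R/R_0)+O(1).$$

Replacing the sum over layers by an integral affects only the $O(1)$ term.

Take $\tau=\eta_0$, which is at most one for small $t$. Then $2\sqrt{J_\parallel J_\perp}\,\tau^2/t=\eta_0/2$. Lemma 2, (10) and (15) give (14) with

$$\eta=\eta_0\left[1-C\epsilon-CC'_\epsilon\kappa(t)\right].$$

Since $\kappa(t)\to0$ and $\epsilon$ is arbitrary, (ii) follows. ∎

Finally I restore the pinning potential. Lemma 2 already allows it, so only its contribution $Q_V$ to $Q$ is missing.

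On the circle $|w|^2=x$, put $d_m=\theta(m)-\theta(x)$. Let $\psi_{\rm ch}$ and $\psi_{\rm sh}$ have coefficients $c_m\cosh d_m$ and $c_m\sinh d_m$. Then

$$Q_V=\int V\left(|\psi|^2-|\psi_{\rm ch}|^2+|\psi_{\rm sh}|^2\right).$$

Put $q=\min(1,\tau^2R\omega)$. Since $\rho\le CR$ on the support of $\theta$, (9) gives

$$|\cosh d_m-1|+\sinh^2d_m\le Cq\,(1+|\sqrt m-\sqrt x|)^C.$$

The bracket in $Q_V$ is at most $q|\psi|^2+(1+q^{-1})|\psi_{\rm ch}-\psi|^2+|\psi_{\rm sh}|^2$ in absolute value. Parseval's identity on each circle, followed by integration over $x$, yields

$$|Q_V|\le C\tau^2vR\int\omega|\psi|^2 .$$

If $vR\le R_0^{-1/2}$, this is absorbed by the error term of (11). For $R\ge10R_0$ and large $R_0$, the same condition ensures $v\le\delta$.

Thus (14) holds with unchanged $\eta$ for $10R_0\le R\le R_0^{-1/2}/v$. Taking $R=R_0^{-1/2}/v$ proves (4), and taking $R=\min(|\zeta-\zeta'|/4,\,R_0^{-1/2}/v)$ proves (3). When these choices fall below $10R_0$, both bounds follow by enlarging $C_t$. This completes the proof of the theorem. ∎

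The absence of a condensate proposed in [1] thus holds with a definite rate. For $v=0$, (3) implies that the largest eigenvalue of the one-body density matrix in a growing box is a vanishing fraction of its volume, whatever spatial order the vortices adopt. Pinning of any geometry, point-like or columnar, can restore a condensate density of at most $C_t\mathcal M^{1/2}v^\eta$.

The results are upper bounds. I have not proved a matching lower bound, nor the existence of the density wave. To leading order in $T$, however, anharmonic effects and lattice defects cannot make the decay slower than the harmonic law (2). If that law gives the true low-temperature exponent, part (ii) is optimal.
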